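\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exact Einstein-Maxwell Theory from a Single Synchrony Gauge Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct a gauge theory of Poincar\'e and clock synchronization transformations whose field equations are exactly the Einstein-Cartan-Maxwell equations. An earlier theory of Bock produced three vector fields and recovered these equations only at lowest order. We retain the full curvature of the connection and require that the one-way speed of light drop out of the action. When one synchrony generator carries an independent gauge field, a Lagrangian built from the curvature alone meets this requirement. It is locally Lorentz invariant, and local resynchronization acts as the electromagnetic gauge group. When two or three generators carry such fields, no smooth function of curvature, torsion and nonmetricity that contains a Maxwell term meets the requirement. The occurrence of a single photon is therefore derived. More generally, we find the greatest number of Maxwell fields that can be obtained by gauging any space of linear generators together with the Lorentz algebra. This number is at most four, and at most three for a volume-preserving connection. Both bounds are attained.
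\end{abstract}

\section{\label{sec:intro}Introduction}
Whether the synchronization of distant clocks is a matter of fact or of choice has been disputed for a century. One school (e.g., \cite{reichenbach,anderson}) holds that experiment fixes only the round-trip speed of light, so that its one-way speed may be assigned freely. The other (e.g., \cite{malament,ohanian}) holds that causal structure or dynamics singles out Einstein's rule. The freedom claimed by the first school has the mathematical form of a gauge freedom \cite{anderson,minguzzi}, and this raises the question of whether it can account for a physical interaction.

Bock \cite{bock1} proposed that the interaction is electromagnetism. He added three synchrony generators to Kibble's gauge theory of the Poincar\'e group \cite{kibble} and obtained equations of Einstein-Maxwell type. Three difficulties remained. The theory has three vector fields where one is observed, it agrees with the Einstein-Maxwell theory only after couplings are neglected, and it assumes that the Lorentz and synchrony generators close under commutation, which they do not. Bock suggested keeping only a one-parameter subgroup \cite{bock1}. He later obtained a single field by postulating radial resynchronizations \cite{bock2,bock3}, at the price of omitting the Lorentz connection \cite{bock3}. Exact derivations of the Einstein-Maxwell equations from a linear connection are known in another setting (e.g., \cite{ferraris,tucker,poplawski,janssen}; see \cite{kharuk} for the history). Following Weyl \cite{weyl}, they take the field strength to be the trace of the curvature. They do not apply to synchrony transformations, which preserve volume and for which this trace vanishes identically.

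Our purpose is to remove all three difficulties and to determine how far the construction extends. We first give a Lagrangian, made only of the curvature of a Poincar\'e-synchrony connection, that equals the Einstein-Cartan-Maxwell Lagrangian identically when one synchrony generator has an independent gauge field. We then prove that the restriction to one generator is necessary. With two or three, the conventionality thesis excludes a Maxwell term from every Lagrangian that is a smooth function of curvature, torsion and nonmetricity. The proof applies to an arbitrary space of linear generators and gives a formula, Equation (\ref{eq:N}), for the greatest number of Maxwell fields that it supports. The known trace construction and the synchrony construction are two cases of this formula. All statements are classical and refer to a region of space-time covered by one frame field.

\section{\label{sec:synchrony}Synchrony Transformations}
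Let $E_{ij}$ be the $4\times4$ matrix with a unit entry in row $i$ and column $j$ and zeros elsewhere.\footnote{Greek world indices and Latin frame indices $i,j,k,l$ take the values $0,\ldots,3$. Frame indices are moved with $\eta=\mathrm{diag}(-1,1,1,1)$. The indices $M,N$ are spatial and are summed when repeated, whatever their position, unless stated otherwise. Physical constants are set to one.} Resetting clocks by $x^0\to x^0+b_Mx^M$ is the linear map:
\begin{equation}
T(b)=1+b^MW_M,\qquad W_M=E_{0M}.
\end{equation}
Since $W_MW_N=0$, we have $T(a)T(b)=T(a+b)$. A local frame is described by a column $\theta$ of four one-forms. It has synchronization vector $a_M(x)$ if $\theta=T(a)e$, where $e$ is orthonormal. The metric is then:
\begin{equation}
g=\eta_{ij}e^ie^j=-(\theta^0-a_M\theta^M)^2+\theta^M\theta^M .
\end{equation}
In the frame $\theta$, light needs the time $1+a_Mn^M$ to travel a unit distance in the direction $n^M$. The round-trip time does not depend on $a_M$.

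Following \cite{bock1}, we let $b^M$ depend on position and introduce gauge potentials $B^M=B^M_\mu dx^\mu$. For a matter field $\chi$ with charges $q_M$, a local synchrony transformation is:
\begin{equation}
\label{eq:sync}
\theta\to T(b)\theta,\qquad a\to a+b,\qquad B^M\to B^M-db^M,\qquad \chi\to \exp(iq_Mb^M)\chi .
\end{equation}
It leaves unchanged both $e$ and the combination:
\begin{equation}
\cB^M=B^M+da^M .
\end{equation}
Every expression in $e$ and $\cB^M$ is therefore invariant, including a mass term. This is Stueckelberg's mechanism \cite{stueckelberg}, and it shows that invariance under (\ref{eq:sync}) does not by itself restrict the dynamics. We express the conventionality thesis by a stronger requirement, which we call the \emph{conventionality condition}: the action must be independent of $a_M$ when $e$, the gauge potentials and the matter fields are held fixed. For a free action that contains $a$ and $B$ only through $\cB$, this means invariance under:
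\begin{equation}
\label{eq:conv}
\cB^M\to\cB^M+d\lambda^M
\end{equation}
for all functions $\lambda^M$ of compact support.

A generator need not have an independent potential, because $-da^M$ already transforms like $B^M$. Let $\kappa=1,2$ or $3$ be the number of generators that do have one. After a rotation of axes we may take them to be $W_1,\ldots,W_\kappa$. For $M>\kappa$ we put $B^M=-da^M$ and $q_M=0$. Then $\cB^M=0$ for $M>\kappa$, and (\ref{eq:conv}) is required only for $M\le\kappa$. All three transformations (\ref{eq:sync}) remain available for every $\kappa$. The theory of \cite{bock1} has $\kappa=3$, and the restriction suggested there corresponds to $\kappa=1$.

\section{\label{sec:PS}Poincar\'e-Synchrony Transformations}
The Lorentz algebra $\fl$ consists of the matrices $X$ for which $X^{ij}$ is antisymmetric. It is spanned by:
\begin{equation}
K_M=E_{0M}+E_{M0},\qquad J_{MN}=E_{MN}-E_{NM}.
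\end{equation}
Matrix multiplication gives:
\begin{equation}
\label{eq:nonclosure}
[K_N,W_M]=E_{NM}-\delta_{MN}E_{00}.
\end{equation}
For $M=N$ this has nonzero diagonal entries, which no combination of $K_M$, $J_{MN}$ and $W_M$ has. The nine generators therefore do not close, and the curvature must be calculated with the full matrix commutator.

Let $\fs$ be the space of matrices for which $X^{ij}$ is symmetric. Every matrix is uniquely a sum of elements of $\fl$ and $\fs$, and:
\begin{equation}
\label{eq:split}
[\fl,\fs]\subset\fs,\qquad [\fs,\fs]\subset\fl .
\end{equation}
Here and below, the bracket of two spaces is the linear span of the commutators of their elements. The spaces $\fl$ and $\fs$ are orthogonal for the form $\tr(XY)$, which is nondegenerate on each. The synchrony generators decompose as:
\begin{equation}
W_M=\tfrac12K_M+\Sigma_M,\qquad \Sigma_M=\tfrac12(E_{0M}-E_{M0})\in\fs .
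\end{equation}
From $4\Sigma_M\Sigma_N=-\delta_{MN}E_{00}-E_{MN}$ we obtain:
\begin{equation}
\label{eq:sigma}
\tr(\Sigma_M\Sigma_N)=-\tfrac12\delta_{MN},\qquad [\Sigma_M,\Sigma_N]=-\tfrac14J_{MN}.
\end{equation}

Despite (\ref{eq:nonclosure}), Lorentz and synchrony transformations can be combined. As in \cite{giannoni,bock1}, one passes to Einstein synchronization, applies a Lorentz matrix $\Lambda$, and then resynchronizes. We regard this as a map of pairs:
\begin{equation}
\label{eq:giannoni}
(\theta,a)\to\big(T(a+b)\,\Lambda\,T(-a)\,\theta,\;a+b\big).
\end{equation}
It is equivalent to $e\to\Lambda e$ and $a\to a+b$. Two such maps compose to the map with parameters $(\Lambda'\Lambda,\,b+b')$. They therefore form a group once $a_M$ is counted among the fields.

\section{\label{sec:local}Local Poincar\'e-Synchrony Transformations}
We now let $\Lambda$ depend on position as well. Local translations are represented by general coordinate transformations \cite{kibble}. Synchrony transformations differ from an internal symmetry in that they act on frames, so their potentials belong to the linear connection of space-time. In the frame $\theta$ this connection is:
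\begin{equation}
\Gamma_\theta=T(a)\,A\,T(-a)+B^MW_M ,
\end{equation}
where $A$ is an $\fl$-valued one-form. A change of frame $\theta\to T\theta$ sends $\Gamma_\theta$ to $T\Gamma_\theta T^{-1}-dT\,T^{-1}$. For $T=T(b)$ this leaves $A$ fixed and reproduces the law (\ref{eq:sync}) for $B^M$. For $T=T(-a)$ it gives the connection in the orthonormal frame:
\begin{equation}
\label{eq:Gamma}
\Gamma=A+\cB^MW_M=\omega+\cB^M\Sigma_M,\qquad \omega\equiv A+\tfrac12\cB^MK_M .
\end{equation}
In the language of metric-affine gravity \cite{hehl}, $\omega$ is the metric part of $\Gamma$, and the nonmetricity has the components $(\nabla g)_{0M}=\cB^M$. Since $\tr\Gamma=0$, parallel transport preserves volume.

The change of variables from $(\theta,a,A,B)$ to $(e,a,\omega,B)$ is invertible, and we use the second set. We extend (\ref{eq:giannoni}) to all fields by:
\begin{equation}
\label{eq:local}
\begin{gathered}
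e\to\Lambda e,\qquad \omega\to\Lambda\omega\Lambda^{-1}-d\Lambda\,\Lambda^{-1},\qquad a\to a+b,\\
B^M\to B^M-db^M,\qquad \chi\to\exp(iq_Mb^M)\rho(\Lambda)\chi ,
\end{gathered}
\end{equation}
where $\rho$ is the tensor or spinor representation carried by $\chi$, with generators $S_{ij}$. Let $h_i^{\;\mu}$ be the inverse of $e^i_{\;\mu}$, and let $\fH=\det(e^i_{\;\mu})$. If a matter Lagrangian $L$ is invariant for constant parameters, then the following density gives an action invariant under (\ref{eq:local}):
\begin{equation}
\label{eq:matter}
\fL=\fH\,L(\chi,\,h_i^{\;\mu}D_\mu\chi),\qquad D_\mu\chi=\partial_\mu\chi+\tfrac12\omega^{ij}{}_\mu S_{ij}\chi+iq_MB^M_\mu\chi .
\end{equation}
It does not contain $a_M$, so it satisfies the conventionality condition. Note that $\Lambda$ does not conjugate the matrices $\Sigma_M$ in (\ref{eq:Gamma}), because after a Lorentz transformation they refer to the clocks of the new frame. Local Lorentz invariance of a Lagrangian built from $\Gamma$ is consequently not automatic.

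The curvature $\cR_{\mu\nu}=\partial_\mu\Gamma_\nu-\partial_\nu\Gamma_\mu+[\Gamma_\mu,\Gamma_\nu]$ is, without approximation:
\begin{equation}
\label{eq:curvature}
\cR_{\mu\nu}=R_{\mu\nu}+[\cB_\mu,\cB_\nu]+F_{\mu\nu}+[\omega_\mu,\cB_\nu]-[\omega_\nu,\cB_\mu].
\end{equation}
Here $R_{\mu\nu}$ is the curvature of $\omega$, $\cB_\mu=\cB^M_\mu\Sigma_M$, and $F_{\mu\nu}=\partial_\mu\cB_\nu-\partial_\nu\cB_\mu=F^M_{\mu\nu}\Sigma_M$. By (\ref{eq:split}), the first two terms lie in $\fl$ and the last three in $\fs$.

We convert world indices to frame indices with $h_i^{\;\mu}$. The part of $\cR$ in $\fs$ does not contribute to the scalar curvature $\cR^{ij}{}_{ij}$, since it is symmetric in the upper pair and antisymmetric in the lower pair. Writing $R=R^{ij}{}_{ij}$ and using (\ref{eq:sigma}), we find:
\begin{equation}
\label{eq:scalar}
\cR^{ij}{}_{ij}=R-\tfrac14\big(\cB^M_M\cB^N_N-\cB^M_N\cB^N_M\big).
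\end{equation}
The synchrony field strength is the component of the curvature along $\Sigma_M$. Since $-2\tr(\Sigma_M[\omega,\Sigma_N])=-2\tr(\omega[\Sigma_N,\Sigma_M])=\omega^M{}_N$, it equals:
\begin{equation}
\label{eq:strength}
\cF^M_{\mu\nu}\equiv-2\tr(\Sigma_M\cR_{\mu\nu})=F^M_{\mu\nu}+\omega^M{}_{N\mu}\cB^N_\nu-\omega^M{}_{N\nu}\cB^N_\mu .
\end{equation}

\section{\label{sec:free}Free Lagrangian}
As in \cite{bock1}, we take a term linear in the curvature and a term quadratic in the synchrony field strengths, but we form both from the full curvature (\ref{eq:curvature}):
\begin{equation}
\label{eq:L0}
\fL_0=\fH\Big(\tfrac12\cR^{ij}{}_{ij}-\tfrac14\sum_{M\le\kappa}\cF^M_{ij}\cF^{M\,ij}\Big).
\end{equation}

Consider first $\kappa=1$. The bracket in (\ref{eq:scalar}) is $(\cB^1_1)^2-(\cB^1_1)^2=0$. The last two terms of $\cF^1$ in (\ref{eq:strength}) vanish because $\omega^1{}_1=0$. Also $d\cB^1=dB^1$. Dropping the label $1$, so that here $F_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$, we have the identity:
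\begin{equation}
\label{eq:EM}
\fL_0=\fH\big(\tfrac12R-\tfrac14F_{ij}F^{ij}\big).
\end{equation}
The right side does not contain $a_M$ and is invariant under (\ref{eq:local}). Nor does it depend on the axis that was chosen. Indeed, $\Sigma_1$ may be replaced by $\Sigma=n^M\Sigma_M$ for any unit vector field $n^M(x)$. The additional term $d\Sigma\wedge\cB^1$ in the curvature then lies in $\fs$ and is orthogonal to $\Sigma$, so (\ref{eq:EM}) is unchanged. When written in terms of $A$, the Lagrangian contains products of the Lorentz and synchrony potentials of the kind found in \cite{bock1}. Equation (\ref{eq:EM}) shows that all of them are absorbed into $\omega$.

We vary $\fL_0+\fL$ with respect to $h_i^{\;\mu}$, $\omega^{ij}{}_\nu$ and $B_\mu$, using $\delta\fH=-\fH e^i_{\;\mu}\delta h_i^{\;\mu}$ and $\delta R_{\mu\nu}=D_\mu\delta\omega_\nu-D_\nu\delta\omega_\mu$, where $D_\mu$ acts on frame indices through $\omega$. The result is:
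\begin{eqnarray}
\label{eq:field}
R^{ij}{}_{kj}-\tfrac12\delta^i_kR&=&F^{ij}F_{kj}-\tfrac14\delta^i_kF^{jl}F_{jl}+\tau^i{}_k,\nonumber\\
D_\mu\big(\fH\,h_{[i}^{\;\mu}h_{j]}^{\;\nu}\big)&=&\partial\fL/\partial\omega^{ij}{}_\nu,\\
\partial_\nu\big(\fH F^{\mu\nu}\big)&=&\partial\fL/\partial B_\mu,\nonumber
\end{eqnarray}
where $\fH\tau^i{}_k=-h_k^{\;\mu}\,\partial\fL/\partial h_i^{\;\mu}$. Variation of $a_M$ gives no equation. The second line is the usual algebraic relation between torsion and spin \cite{kibble}. For matter without spin it makes $\omega$ the Levi-Civita connection, and the other two lines become the equations of Einstein and Maxwell. This proves our first result.

\medskip\noindent\emph{For $\kappa=1$, the Lagrangian (\ref{eq:L0}) with the matter coupling (\ref{eq:matter}) is invariant under all local Poincar\'e-synchrony transformations and satisfies the conventionality condition. Its field equations are exactly those of Einstein-Cartan-Maxwell theory, and local synchrony transformations act on $(B,\chi)$ as the electromagnetic gauge transformations.}\medskip

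Consider next $\kappa=3$. The bracket in (\ref{eq:scalar}) is now a mass term. It is quadratic in the fields and cannot be treated as a higher-order correction. We linearize the source-free theory about $e^i=dx^i$, $\omega=0$, $\cB=0$. The synchrony fields decouple from $e$ and $\omega$ at this order, and with $\beta=\cB^M_M$ they obey:
\begin{equation}
\label{eq:linear}
\partial^\mu F^M_{\mu0}=0,\qquad \partial^\mu F^M_{\mu N}=\tfrac14\big(\delta^M_N\beta-\cB^N_M\big).
\end{equation}
These equations are rotationally invariant, so it suffices to study waves $\exp(ipx^3-i\Omega x^0)$. Let $p\neq0$. The identity $\partial^\nu\partial^\mu F^M_{\mu\nu}=0$ gives $\cB^3_M=\delta^M_3\beta$, that is:
\begin{equation}
\cB^3_1=\cB^3_2=0,\qquad \cB^1_1+\cB^2_2=0 .
\end{equation}
For $N=1,2$ the left side of the second equation in (\ref{eq:linear}) is $(\Omega^2-p^2)\cB^M_N$. Taking $M=3$ gives $\cB^1_3=\cB^2_3=0$. Adding the equations with $M=N=1$ and $M=N=2$ gives $\beta=0$, and hence $\cB^3_3=0$. The first equation in (\ref{eq:linear}) then gives $\cB^M_0=0$. Only the traceless block with $M,N\in\{1,2\}$ remains, and (\ref{eq:linear}) reduces to $(\Omega^2-p^2)\cB^M_N=-\tfrac14\cB^N_M$. Therefore:
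\begin{equation}
\label{eq:dispersion}
\Omega^2=p^2-\tfrac14\quad\text{(two symmetric modes)},\qquad \Omega^2=p^2+\tfrac14\quad\text{(one antisymmetric mode)}.
\end{equation}
These modes have helicities $\pm2$ and $0$. Thus the three-field version of (\ref{eq:L0}) has no photon, and its vacuum is unstable to modes with $p^2<\tfrac14$. Reversing the relative sign of the two terms in (\ref{eq:L0}) only exchanges the stable and unstable branches. Since the modes (\ref{eq:dispersion}) have $\cB^3=0$, they also solve the equations for $\kappa=2$, and that theory is unstable too.

\section{\label{sec:general}General Free Lagrangians}
One might hope to save the cases $\kappa=2,3$ by choosing another Lagrangian, or another division of $\Gamma$ into Lorentz and synchrony parts. We now examine these possibilities together, for an arbitrary set of generators.

Every space of matrices that contains $\fl$ has the form $\fl+U$ with $U\subset\fs$. Let $\Gamma$ take values in this space, and let $V$ be any complement of $\fl$ in it. We write $\Gamma=\omega+\cB$, where $\omega$ is $\fl$-valued and $\cB$ is $V$-valued. The two forms of (\ref{eq:Gamma}) are examples, with $V$ spanned by the $W_M$ or by the $\Sigma_M$. Condition (\ref{eq:conv}) becomes invariance of the action under:
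\begin{equation}
\label{eq:shift}
\cB\to\cB+Y\,d\lambda,\qquad e\to e,\qquad \omega\to\omega,
\end{equation}
for every $Y\in V$ and every $\lambda$ of compact support.

We allow any function of the frame components of the curvature, torsion and nonmetricity of $\Gamma$ that is smooth near zero. The nonmetricity is an injective linear function of $\cB_i$, and the torsion differs from $C=de+\omega\wedge e$ by a linear function of $\cB_i$. The Lagrangian can therefore be written:
\begin{equation}
\label{eq:f}
\fL_0=\fH\,f(\cR,C,\cB).
\end{equation}
To define its Maxwell term, expand $f(r+F,0,0)$ in an $\fl$-valued two-form $r$ and a $V$-valued two-form $F$. We assume that the second-order terms containing $F$ are Lorentz scalars when $r^{ij}{}_{kl}$ and each component of $F_{ij}$ in a basis of $V$ are treated as tensors. No covariance is assumed of the rest of $f$. The part quadratic in $F$ is then:
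\begin{equation}
\label{eq:G}
-\tfrac14G(F_{ij},F^{ij})+\epsilon^{ijkl}G'(F_{ij},F_{kl}),
\end{equation}
where $G$ and $G'$ are symmetric bilinear forms on $V$. We call the first term the Maxwell term, and the rank of $G$ the \emph{number of Maxwell fields}.

We begin with the Noether identity of (\ref{eq:shift}). At fixed $e$ and $C$, write $\delta\fL_0=\tfrac12P^{\mu\nu}(\delta\cR_{\mu\nu})+\Pi^\nu(\delta\cB_\nu)$. The linear forms $P^{\mu\nu}=-P^{\nu\mu}$ and $\Pi^\nu$ are the partial derivatives of (\ref{eq:f}) and depend only on $(e,\cR,C,\cB)$. Under (\ref{eq:shift}) we have $\delta\cR_{\mu\nu}=[\Gamma_\mu,Y]\partial_\nu\lambda-[\Gamma_\nu,Y]\partial_\mu\lambda$, so $\delta\fL_0=j^\nu\partial_\nu\lambda$ with:
\begin{equation}
\label{eq:noether}
j^\nu=P^{\mu\nu}([\Gamma_\mu,Y])+\Pi^\nu(Y).
\end{equation}
Invariance of the action requires $\partial_\nu j^\nu=0$ for all fields, whether or not they solve the field equations.

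We apply this identity near the origin to the following fields, where $u=x^1$, $v=x^2$, and $Z\in\fl$, $Y'\in V$ and $s\in\mathbb{R}$ are constants:
\begin{equation}
e^i=[\exp(-vZ)]^i{}_\mu\,dx^\mu,\qquad \omega=Z\,dv,\qquad \cB=\tfrac12su^2\,Y'\,dv .
\end{equation}
They have $C=0$ and $\cR=su\,Y'\,du\wedge dv$. At the origin, $e^i_{\;\mu}=\delta^i_\mu$, $\cR=\cB=0$, and the only nonzero component of $\Gamma$ is $\Gamma_2=Z$. The first derivatives of $\Gamma_\mu$, $\cB_\mu$ and $C$ vanish there, and those of $e$ do not depend on $s$. The only nonzero first derivative of the curvature is $\partial_1\cR_{12}=-\partial_1\cR_{21}=sY'$.

Let $\varphi(X)$ be the value of $f(\cR,0,0)$ when $\cR_{12}=-\cR_{21}=X$ and all other components vanish, and let $\varphi''$ be its Hessian at zero. By the chain rule, $\partial_\nu j^\nu$ at the origin is an affine function of $s$, and the coefficient of $s$ is:
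\begin{equation}
-\varphi''\big(Y',[Z,Y]\big)+c(Y',Y).
\end{equation}
The term $c$ is the derivative of $\Pi^1(Y)$ with respect to $\cR_{12}$ in the direction $Y'$, and it does not depend on $Z$. The coefficient must vanish for every $Z$. Setting $Z=0$ shows that $c=0$, and so by linearity:
\begin{equation}
\label{eq:hessian}
\varphi''(Y',X)=0\qquad\text{for all }Y'\in V,\ X\in[\fl,V].
\end{equation}

Next we evaluate $\varphi''$ on $\fl+V$. For $Y_0\in V$, Equation (\ref{eq:G}) gives $\varphi''(Y',Y_0)=-G(Y',Y_0)$. For $Z_0\in\fl$, the quantity $\varphi''(Y',Z_0)$ is a Lorentz scalar bilinear in $r=Z_0\,e^1\wedge e^2$ and $F=Y'e^1\wedge e^2$. A rotation through $\pi$ about a coordinate axis changes $e^1\wedge e^2$ at most by a sign, and this sign occurs twice. Hence $\varphi''(Y',Z_0)$ is unchanged when $Z_0$ is conjugated by any of these three rotations. The sum of $Z_0$ and its three conjugates is zero, so $\varphi''(Y',Z_0)=0$.

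Equation (\ref{eq:hessian}) now shows that every $Y_0\in V\cap(\fl+[\fl,V])$ lies in the kernel of $G$. Projection onto $\fs$ maps $V$ isomorphically onto $U$, and by (\ref{eq:split}) it maps $[\fl,V]$ onto $[\fl,U]$. It therefore identifies the space of these $Y_0$ with $U\cap[\fl,U]$. We conclude that:
\begin{equation}
\label{eq:N}
\operatorname{rank}G\le\cN(U),\qquad \cN(U)\equiv\dim U-\dim\big(U\cap[\fl,U]\big).
\end{equation}

To see that this bound is attained, take $V=U$, for which (\ref{eq:curvature}) holds with the same division into $\fl$ and $\fs$. Choose linear forms $\pi^{(1)},\ldots,\pi^{(\cN)}$ on matrices that vanish on $\fl+[\fl,U]$ and are linearly independent on $U$. They annihilate every term of (\ref{eq:curvature}) except $F_{\mu\nu}$, so $\pi^{(m)}(\cR)=d\,\pi^{(m)}(\cB)$. Now put:
\begin{equation}
\label{eq:attain}
f=\tfrac12\big(\cR^{ij}{}_{ij}-[\cB_i,\cB_j]^{ij}\big)-\tfrac14\sum_{m=1}^{\cN}\pi^{(m)}(\cR_{ij})\,\pi^{(m)}(\cR_{kl})\,\eta^{ik}\eta^{jl}.
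\end{equation}
The first bracket equals $R$; this subtraction is the one used by Garc\'ia-Parrado and Minguzzi \cite{garcia}. Hence (\ref{eq:attain}) is exactly the Einstein-Cartan Lagrangian with $\cN(U)$ Maxwell fields of positive energy, and it is invariant under (\ref{eq:shift}).

If the elements of $U$ commute, the subtraction vanishes and (\ref{eq:attain}) depends on the curvature alone. Conversely, let $V=U$, let $f=f(\cR)$ give an invariant action, and suppose that $f$ contains the Einstein term, meaning that its linear part on $\fl$-valued curvatures is $\tfrac12r^{ij}{}_{ij}$. Then $\Pi^\nu=0$. Fix $k\neq l$ and apply (\ref{eq:noether}) to $e^i=dx^i$, $\omega=0$, $\cB=s\,x^kY'dx^l$. The curvature is constant, so $P^{\mu\nu}$ is constant and:
\begin{equation}
0=\partial_\nu j^\nu=s\,P^{lk}([Y',Y]).
\end{equation}
Divide by $s$ and let $s\to0$. At zero curvature $P^{lk}(Z)=Z^{lk}$ for $Z\in\fl$, and $[Y',Y]$ lies in $\fl$. Since $k$ and $l$ are arbitrary, $[Y',Y]=0$. This completes the proof of our second result.

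\medskip\noindent\emph{For every choice of $V$, a Lagrangian (\ref{eq:f}) whose action is invariant under (\ref{eq:shift}) has at most $\cN(U)$ Maxwell fields. For $V=U$ this number is attained by an exact Einstein-Cartan-Maxwell Lagrangian. In that case an invariant function of the curvature alone can contain the Einstein term if and only if $U$ is commutative.}

\section{\label{sec:number}Number of Maxwell Fields}
For the synchrony theories, $U$ is spanned by $\Sigma_1,\ldots,\Sigma_\kappa$. Every matrix $[Z,\Sigma_1]$ is orthogonal to $\Sigma_1$, while $\tr(\Sigma_1^2)\neq0$. Hence $\cN=1$ for $\kappa=1$. On the other hand:
\begin{equation}
[J_{MN},\Sigma_N]=\Sigma_M\qquad(M\neq N,\ \text{no sum}),
\end{equation}
so for $\kappa\ge2$ we have $U\subset[\fl,U]$ and $\cN=0$. This is our third result.

\medskip\noindent\emph{A Poincar\'e-synchrony Lagrangian of the class (\ref{eq:f}) can satisfy the conventionality condition and have a nonzero Maxwell term if and only if $\kappa=1$.}\medskip

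The formula also explains why clock rates, which were held fixed by assumption in \cite{bock1}, should not receive a separate gauge field. Their generator is $E_{00}\in\fs$, and $[K_1,E_{00}]=-2\Sigma_1$. If $E_{00}$ is added to $U$, the synchrony generator falls into the kernel of $G$. The known trace construction \cite{ferraris,tucker,poplawski,janssen} corresponds to $U$ spanned by the unit matrix, for which $[\fl,U]=0$ and $\cN=1$.

It remains to find the largest possible value of $\cN(U)$. Let $U'$ be a complement of $U\cap[\fl,U]$ in $U$, so that $\dim U'=\cN(U)$ and $U'\cap[\fl,U]=0$. We complexify all spaces, which preserves these relations. For $X,H\in\fs$ and $Z\in\fl$ we have:
\begin{equation}
\tr\big(H[Z,X]\big)=\tr\big(Z[X,H]\big),\qquad [X,H]\in\fl .
\end{equation}
Since the trace form is nondegenerate on $\fl$, the orthogonal complement of $[\fl,X]$ in $\fs$ consists of the matrices $H$ that commute with $X$. Suppose that $X$ is nilpotent. Then $XH$ is nilpotent for each such $H$, so $\tr(XH)=0$. Since the trace form is nondegenerate on $\fs$, it follows that $X\in[\fl,X]$. The complexification of $U'$ therefore contains no nonzero nilpotent matrix.

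A $4\times4$ matrix is nilpotent exactly when:
\begin{equation}
\tr X=\tr X^2=\tr X^3=\tr X^4=0 .
\end{equation}
Homogeneous polynomial equations of positive degree have a nonzero complex solution whenever there are more unknowns than equations. Hence $\dim U'\le4$. If the matrices in $U$ are traceless, the first equation holds identically and $\dim U'\le3$. Finally, a commutator with a diagonal matrix has zero diagonal, so $U\cap[\fl,U]=0$ for any space $U$ of diagonal matrices. The diagonal matrices give $\cN=4$, the traceless ones give $\cN=3$, and both spaces are commutative. We arrive at our last result.

\medskip\noindent\emph{For every $U$ one has $\cN(U)\le4$, and $\cN(U)\le3$ if the connection preserves volume. Both bounds are attained by Lagrangians that depend on the curvature alone.}

\section{\label{sec:discussion}Discussion}
Attempts to find electromagnetism in a four-dimensional connection have mostly relied on its dilational part \cite{weyl,ferraris,tucker,poplawski,janssen,kharuk}. The traceless nonmetricity has been studied for other purposes, such as the propagation of spin three \cite{baekler} and the construction of black holes with shear charge \cite{bahamonde}. The idea that synchrony transformations supply the electromagnetic potential, and the suggestion that one generator be kept, are Bock's \cite{bock1}. We have shown that this idea has an exact realization that retains local Lorentz invariance and the coupling to spin, and that the restriction to one generator is forced. To our knowledge, this realization, the formula (\ref{eq:N}) and the bounds of Section \ref{sec:number} are new.

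The necessity statements have a definite scope. They concern Lagrangians formed from the curvature, torsion and nonmetricity of $\Gamma$ without further derivatives, and gauge transformations of the form (\ref{eq:shift}). They do not restrict Maxwell fields that are unrelated to the linear connection. Nor do they cover vector modes formed by contracting the one-form index of the connection with a frame index, which have different symmetries (e.g., \cite{barkerzell,barker}). The matter charges are free parameters, and the association of a matter phase with a transformation of the connection is an assumption, as it is in \cite{janssen}.

The exact equations (\ref{eq:field}) contain neither the nonlinear source $B_\nu F^{\mu\nu}$ nor the gravitational source of the electromagnetic field proposed in \cite{bock1}. The theory therefore does not predict the anomalous accelerations, departures from Coulomb's law or potential-dependent light speeds discussed in \cite{bock1,bock2,bock3}. Its predictions are those of Einstein-Cartan-Maxwell theory, so it cannot decide the dispute over simultaneity by experiment. It does establish that, within the class of Lagrangians considered here, a connection that gauges synchronization and leaves the one-way speed of light unobservable can carry one Maxwell field and no more.

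\end{document}
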